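\documentclass[onecolumn,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,times,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S^{n-1}}

\begin{document}

\title[A short proof of the constrained energy bound]{A short proof of the constrained energy bound for measures on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Borodachov, Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova showed that weighted designs with few dot products minimize a class of energies, including $p$-frame energies, among Borel probability measures on $\Sp$ subject to one constraint. We give a short, self-contained proof of their theorem, with all cases of equality. Positive definiteness of the interpolating polynomial is obtained from the distance distribution of the design by removing its atoms one at a time. No adjacent Jacobi polynomials or signed measures are needed. We also give a single brief proof of the same authors' upper and lower bounds for potentials of weighted designs.
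\end{abstract}

\section{Introduction and review of known results}

The linear programming method for energy on the sphere goes back to Yudin \cite{Y}. Cohn and Kumar \cite{CK} used it to prove that sharp codes in spheres and projective spaces are universally optimal, and Bilyk et al.\ \cite{BGMPV} adapted it to energy integrals minimized by tight designs. Borodachov et al.\ \cite[Theorem 7.1]{Source} then treated Borel probability measures $\mu$ with a lower bound on the $(\mu\times\mu)$-measure of the set of pairs $(x,\pm x)$. Our main purpose is to simplify the proof of that result, stated below as Theorem~\ref{main}.

In each of these works the potential function is bounded from below by a Hermite interpolant, and the difficulty is to show that the interpolant has non-negative Gegenbauer coefficients. Newton's formula reduces this to a statement about partial products $\prod_{i\le k}(s-r_i)$ over the ordered nodes. The general proofs of that statement known to us (see \cite{CK,BGMPV,PM,Weighted,Source}) take the following route.
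\begin{enumerate}
\item The product over all nodes is identified as a combination of two consecutive adjacent polynomials, which are orthogonal for a weight containing an extra factor that vanishes at $1$.
\item The shorter products are expanded in adjacent polynomials by \cite[Theorem 3.1]{CK}, whose proof uses orthogonality with respect to signed measures.
\item The longest product is handled by a separate argument.
\item The expansions are converted to the original basis and multiplied. For one parity, \cite{PM,Weighted} use Levenshtein's strengthened Krein condition \cite{Lev} here, while \cite{Source} uses Gasper's theorem \cite{G}.
\end{enumerate}
In \cite{Source} these steps occupy an appendix of ten statements, two of which are quoted without proof.

We replace all four steps by one induction, applied to the distance distribution of the design \emph{with its atom at $1$ retained}. The orthogonal polynomials of this finite measure are Gegenbauer polynomials, so there is nothing to convert. Since $1$ is the largest atom, the longest product is a partial product like the others. Finally, removing the smallest atom leaves a positive measure, so the induction takes only a few lines. Apart from basic properties of orthogonal polynomials, the proof of Theorem~\ref{main} uses only the addition formula and Newton's interpolation formula.

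Several ingredients are borrowed. The interpolation scheme and the splitting of a product with double nodes into two factors are from \cite{CK}; for the version with Newton's formula see \cite[Lemma 10]{CW} and \cite{BGMPV}. The use of a design as a quadrature rule is standard \cite{DGS,Lev}, and it is applied to the longest product in \cite{CK} and \cite[Section IV]{CZ}. The statement of Lemma~\ref{peel} is not new: it is a form of \cite[Theorem 3.1]{CK} for finite measures, and it also follows from a matrix theorem of Micchelli and Willoughby \cite{MW}. Identity \eqref{step} is a form of Christoffel's formula \cite[Section 2.5]{Sze}, and a special case occurs in \cite[Lemma A.4]{Source}. Our contribution is the choice of measure and the short argument that results from it.

Section~\ref{defs} contains the definitions and the classical facts we need, and Section~\ref{discrete} contains the induction. The energy theorem and its consequences for codes are proved in Section~\ref{energy}. Section~\ref{potentials} treats the other main results of \cite{Source}, the bounds on potentials.

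\section{Weighted designs and two classical formulas}\label{defs}

Throughout, $n\ge2$, $\Sp$ is the unit sphere of $\RR^n$, and $\PP_k$ is the space of real polynomials in one variable of degree at most $k$. Let $w_n(t)$ be the probability density on $[-1,1]$ proportional to $(1-t^2)^{(n-3)/2}$. It is the density of $x\cdot y$ when $x\in\Sp$ is fixed and $y$ has the uniform distribution $\sigma_n$. The Gegenbauer polynomials $P_k=P_k^{(n)}$ are orthogonal with weight $w_n$ and satisfy $P_k(1)=1$. Each $P_k$ has the parity of $k$ and a positive leading coefficient.

A \emph{weighted code} $(C,W)$ consists of distinct points $x_1,\ldots,x_N\in\Sp$ and positive weights $w_1,\ldots,w_N$ with sum $1$. We identify it with the measure $\sum_i w_i\delta_{x_i}$. The moments of a Borel probability measure $\mu$ on $\Sp$ are
$$
M_k(\mu):=\iint P_k(x\cdot y)\,d\mu(x)\,d\mu(y).
$$

\begin{definition}
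The measure $\mu$ is a \emph{$(k,k)$-design}, $k\ge0$, if $M_{2j}(\mu)=0$ for $1\le j\le k$. A polynomial is \emph{positive definite} if it is a non-negative linear combination of $P_0,P_1,\ldots$.
\end{definition}

The addition formula (see \cite{Sch} or \cite[Chapter 5]{BHS}) writes $P_k(x\cdot y)$ as a finite sum $\sum_l Y_l(x)Y_l(y)$ with real continuous functions $Y_l$. Any product $F$ of Gegenbauer polynomials then has the same form, so $\iint F(x\cdot y)\,d\mu(x)\,d\mu(y)$ is a sum of squares. The choice $F=P_k$ gives $M_k(\mu)\ge0$. The choice $F=P_iP_jP_k$, $\mu=\sigma_n$ gives $\int_{-1}^1 P_iP_jP_kw_n\,dt\ge0$. Hence \emph{products of positive definite polynomials are positive definite}.

Next we recall Newton's formula with the mean value form of its coefficients and remainder (see \cite[Chapters 2 and 3]{D}). Let $f$ be continuous on a compact interval $I$ and $d$ times differentiable in its interior. Let $z_1\le\cdots\le z_d$ be nodes in $I$, where an interior point may be listed at most twice and an endpoint at most once, and put $N_k(s):=\prod_{i=1}^k(s-z_i)$. The polynomial $h\in\PP_{d-1}$ that matches $f$ at all nodes, and $f'$ at the double ones, satisfies
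\begin{equation}\label{newton}
h(s)=f(z_1)+\sum_{k=1}^{d-1}\frac{f^{(k)}(\xi_k)}{k!}N_k(s),\qquad
f(s)-h(s)=\frac{f^{(d)}(\xi(s))}{d!}N_d(s),\qquad s\in I.
\end{equation}
Here $\xi_k$ and $\xi(s)$ are interior points of $I$, and the $\xi_k$ do not depend on $s$.

\section{Orthogonal polynomials of a discrete measure}\label{discrete}

A positive measure with exactly $L+1$ points in its support defines an inner product on $\PP_L$. It therefore has monic orthogonal polynomials of degrees $0,\ldots,L$.

\begin{lemma}\label{peel}
Let $\lambda$ be a positive measure whose support is $\{r_1<\cdots<r_{L+1}\}$, and let $p_0,\ldots,p_L$ be its monic orthogonal polynomials. For $0\le k\le L$, the product $\prod_{i=1}^k(s-r_i)$ is a non-negative linear combination of $p_0,\ldots,p_k$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $L$ and $\lambda$ at once. The empty product is $p_0$. Let $1\le k\le L$. The measure $d\widetilde\lambda:=(s-r_1)\,d\lambda$ is positive and has support $\{r_2,\ldots,r_{L+1}\}$. Denote its monic orthogonal polynomials by $\widetilde p_0,\ldots,\widetilde p_{L-1}$. The integral
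$$
\int (s-r_1)\widetilde p_j\,p_i\,d\lambda=\int\widetilde p_j\,p_i\,d\widetilde\lambda
$$
is zero for $i<j$ and equals $\int\widetilde p_j^{\,2}\,d\widetilde\lambda>0$ for $i=j$. Thus
\begin{equation}\label{step}
(s-r_1)\widetilde p_j=p_{j+1}+c_jp_j\quad\text{with } c_j>0,\qquad 0\le j\le L-1.
\end{equation}
By the induction hypothesis, $\prod_{i=2}^k(s-r_i)$ is a non-negative combination of $\widetilde p_0,\ldots,\widetilde p_{k-1}$. Multiply by $s-r_1$ and apply \eqref{step}.
\end{proof}

\section{Constrained frame energy minimization}\label{energy}

For $K\subset[-1,1]$, let $D_K$ be the set of pairs $(x,y)\in\Sp\times\Sp$ with $x\cdot y\in K$. For a Borel probability measure $\mu$ on $\Sp$ and a continuous $f:[0,1]\to\RR$, set
$$
\theta_\mu:=(\mu\times\mu)(D_{\{-1,1\}}),\qquad E_f(\mu):=\iint f\big((x\cdot y)^2\big)\,d\mu(x)\,d\mu(y).
$$
The $p$-frame energy corresponds to $f(s)=s^{p/2}$.

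\begin{theorem}[{\cite[Theorem 7.1]{Source}}]\label{main}
Let $m\ge1$ and let $A=-A$ be an $m$-element subset of $(-1,1)$. Let $\mu^*=\sum_{i=1}^Nw_i\delta_{x_i}$ be a weighted $(m-1,m-1)$-design on $\Sp$ with $x_i\cdot x_j\in A\cup\{-1,1\}$ for all $i,j$. Let $f:[0,1]\to\RR$ be continuous, with $f^{(k)}\ge0$ on $(0,1)$ for $1\le k\le m$. Then every Borel probability measure $\mu$ on $\Sp$ with $\theta_\mu\ge\theta_{\mu^*}$ satisfies
\begin{equation}\label{ineq}
E_f(\mu)\ge E_f(\mu^*).
\end{equation}
If $f^{(k)}>0$ on $(0,1)$ for $1\le k\le m$, then \eqref{ineq} is an equality exactly when $\mu$ is an $(m-1,m-1)$-design, $(\mu\times\mu)(D_{(-1,1)\setminus A})=0$, and $\theta_\mu=\theta_{\mu^*}$.
\end{theorem}

Write $m=2L+\nu$ with $\nu\in\{0,1\}$, so that $0\in A$ precisely when $\nu=1$. Let $r_1<\cdots<r_L$ be the squares of the positive elements of $A$, and define
$$
q_k(t):=t^\nu\prod_{i=1}^k(t^2-r_i),\qquad 0\le k\le L.
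$$
The zero set of $q_L$ is $A$. We begin with the required positivity statement.

\begin{lemma}\label{pd}
Under the assumptions of Theorem~\ref{main}, the polynomials $q_0,\ldots,q_L$ are positive definite.
\end{lemma}

\begin{proof}
If $L=0$, then $q_0=t=P_1$. Let $L\ge1$ and consider the measure
$$
\lambda:=\sum_{i,j=1}^Nw_iw_j\,(x_i\cdot x_j)^{2\nu}\,\delta_{(x_i\cdot x_j)^2},
$$
which is concentrated on $\{r_1,\ldots,r_L,1\}$. For $u\in\PP_{2L-1}$, the even polynomial $t^{2\nu}u(t^2)$ is a combination of $P_0,P_2,\ldots,P_{2m-2}$. Since $\mu^*$ is an $(m-1,m-1)$-design, only the constant term contributes to $\int u\,d\lambda$. That is,
\begin{equation}\label{quad}
\int u\,d\lambda=\int_{-1}^1t^{2\nu}u(t^2)\,w_n(t)\,dt,\qquad u\in\PP_{2L-1}.
\end{equation}
The diagonal terms give $\lambda\{1\}>0$, and \eqref{quad} with $u(s)=(1-s)\prod_{l\ne i}(s-r_l)^2$ gives $\lambda\{r_i\}>0$. So $\lambda$ has exactly $L+1$ atoms.

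Let $p_0,\ldots,p_L$ be its monic orthogonal polynomials. Taking $u(s)=s^ip_j(s)$ in \eqref{quad}, where $0\le i<j\le L$, we see that $t^\nu p_j(t^2)$ is orthogonal to $t^{2i+\nu}$ with weight $w_n$. By parity it is also orthogonal to all other monomials of degree less than $2j+\nu$. Hence $t^\nu p_j(t^2)$ is a positive multiple of $P_{2j+\nu}(t)$. Now apply Lemma~\ref{peel} with $r_{L+1}=1$, put $s=t^2$, and multiply by $t^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $z_1\le\cdots\le z_m$ be the squares of the $m$ elements of $A$. This list is $r_1,r_1,\ldots,r_L,r_L$, preceded by $0$ if $\nu=1$. Let $h$ interpolate $f$ at these nodes, and put $R:=f-h$. The Newton polynomials factor as
$$
N_{\nu+l}(t^2)=q_{\lfloor l/2\rfloor}(t)\,q_{\lceil l/2\rceil}(t),\qquad 0\le l\le 2L.
$$
By Lemma~\ref{pd}, each $N_k(t^2)$, $1\le k\le m$, is therefore positive definite. It is even and monic of degree $2k$, so its coefficient of $P_{2k}$ is positive. Also $N_m(t^2)=q_L(t)^2$. Thus \eqref{newton} gives
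$$
h(t^2)=\sum_{j=0}^{m-1}h_jP_{2j}(t)\ \ \text{with }h_1,\ldots,h_{m-1}\ge0,\qquad R(t^2)\ge0\ \text{ on }[-1,1],
$$
and $R(t^2)=0$ on $A$. If $f',\ldots,f^{(m)}$ are positive on $(0,1)$, then $h_1,\ldots,h_{m-1}>0$ and $R(t^2)>0$ on $[-1,1]\setminus A$.

Integrating $f=h+R$, we obtain for every Borel probability measure $\mu$
\begin{equation}\label{identity}
E_f(\mu)=h_0+R(1)\,\theta_\mu+\sum_{j=1}^{m-1}h_jM_{2j}(\mu)+\int_{D_{(-1,1)\setminus A}}R\big((x\cdot y)^2\big)\,d(\mu\times\mu).
\end{equation}
The sum and the integral are non-negative, and both vanish for $\mu^*$. Since $R(1)\ge0$ and $\theta_\mu\ge\theta_{\mu^*}$, this proves \eqref{ineq}. When the derivatives are positive, \eqref{identity} shows that equality holds if and only if $\theta_\mu=\theta_{\mu^*}$, each $M_{2j}(\mu)$ with $1\le j\le m-1$ vanishes, and $D_{(-1,1)\setminus A}$ has $(\mu\times\mu)$-measure zero.
\end{proof}

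The consequence for codes is derived as in \cite{Source}.

\begin{corollary}[{\cite[Theorem 7.4]{Source}}]\label{codes}
In Theorem~\ref{main}, suppose that $w_i=1/N$ for all $i$ and $x_i\cdot x_j\in A$ for $i\ne j$. Then \eqref{ineq} holds for every probability measure $\mu$ concentrated on $N$ distinct antipodal pairs $\{\pm y_1\},\ldots,\{\pm y_N\}$. If $f',\ldots,f^{(m)}>0$ on $(0,1)$, equality holds exactly when $\mu$ is an $(m-1,m-1)$-design, each pair has mass $1/N$, and $y_i\cdot y_j\in A$ for $i\ne j$.
\end{corollary}

\begin{proof}
Let $u_i$ be the mass of the $i$-th pair. Then $\theta_\mu=\sum_iu_i^2\ge1/N=\theta_{\mu^*}$, with equality only if all $u_i=1/N$. In that case, since $A=-A$, the set $D_{(-1,1)\setminus A}$ has measure zero if and only if $y_i\cdot y_j\in A$ for $i\ne j$. Apply Theorem~\ref{main}.
\end{proof}

This contains \cite[Corollaries 7.5 and 7.6]{Source}. For the first, note that any $N$ points lie in $N$ distinct antipodal pairs, some of which may have mass zero. For the second, take $\mu$ symmetric about the origin, so that its odd moments vanish, and form $\mu^*$ by keeping one point from each pair of the given antipodal design.

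\begin{example}
For the $240$ normalized roots of $E_8$ we have $n=8$, $m=3$, and $A=\{0,\pm\frac12\}$. The measure in Lemma~\ref{pd} is $\lambda=\frac{14}{120}\delta_{1/4}+\frac1{120}\delta_1$, so $p_1(s)=s-\frac3{10}$ and $tp_1(t^2)=\frac7{10}P_3(t)$. Identity \eqref{step} reads $s-\frac14=p_1+\frac1{20}p_0$, which gives $q_1=\frac7{10}P_3+\frac1{20}P_1$.
\end{example}

\begin{remark}
The same argument supplies the positivity needed for the universal optimality of sharp spherical codes in \cite{CK}. Suppose a spherical $(2m-1)$-design has exactly $m$ dot products $r_1<\cdots<r_m$ between distinct points. The distribution of all its dot products has support $\{r_1,\ldots,r_m,1\}$ and agrees with $w_n$ on $\PP_{2m-1}$. Its monic orthogonal polynomials are therefore positive multiples of $P_0,\ldots,P_m$. By Lemma~\ref{peel}, $\prod_{i=1}^k(t-r_i)$ is positive definite for every $k\le m$.
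\end{remark}

\section{Universal bounds on potentials of weighted designs}\label{potentials}

This section is independent of Sections~\ref{discrete} and~\ref{energy}. The inequality below is proved by the classical interpolation argument, as in \cite{Source}. Only the treatment of equality is different: a comparison of two polynomials replaces \cite[Lemmas 4.5 and 4.6]{Source} and the case analysis based on them.

A function $f:[-1,1]\to(-\infty,\infty]$ is \emph{admissible} if it is finite and differentiable on $(-1,1)$ and its values at $\pm1$ are its one-sided limits there. For a weighted code $(C,W)$ and $x\in\Sp$, put
$$
\rho_x:=\sum_{i=1}^Nw_i\delta_{x\cdot x_i},\qquad U_f(x):=\int f\,d\rho_x .
$$
The code is a \emph{weighted $k$-design} if $U_u(x)$ does not depend on $x$ for each $u\in\PP_k$. Averaging over $x$ shows that the common value is $\int_{-1}^1uw_n\,dt$.

Fix $m\ge1$ and $a,b\in\{0,1\}$, and set $d:=2m+a+b$ and $\omega(t):=(1-t)^a(1+t)^b$. Let $t_1,\ldots,t_m\in(-1,1)$ be the zeros of the orthogonal polynomial of degree $m$ for the weight $\omega w_n$. Let $\Lambda$ be the zero set of
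$$
\Omega(t):=\omega(t)\prod_{j=1}^m(t-t_j)^2 .
$$
The Gauss, Radau, or Lobatto rule (see \cite[Section 3.4]{Sze} and \cite[Section 3]{Source}) is a positive measure $\tau$ with support $\Lambda$ such that $\int u\,d\tau=\int_{-1}^1uw_n\,dt$ for $u\in\PP_{d-1}$.

Call $x\in\Sp$ \emph{extremal} if the set $\{x\cdot x_i:1\le i\le N\}$ consists of the zeros of $\omega$ and at most $m$ other numbers. In the language of \cite{Source}, a $(d-1)$-design with an extremal point is $m$-stiff if $a=b=0$, and is a weakly sharp $(d-1)$-design otherwise. The identity $\rho_x=\tau$ means that the dot products of $x$ with $C$ are exactly the nodes of the rule, and that the points of $C$ at each node have total weight equal to the weight of that node.

\begin{theorem}[{\cite[Theorems 5.2 and 5.3]{Source}}]\label{pot}
Let $(C,W)$ be a weighted $(d-1)$-design. Let $f$ be admissible, real-valued if $a=1$, with $f^{(d)}\ge0$ on $(-1,1)$. Then
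\begin{equation}\label{potineq}
(-1)^a\Big(U_f(x)-\int f\,d\tau\Big)\ge0,\qquad x\in\Sp .
\end{equation}
At every extremal point $x$ we have $\rho_x=\tau$, so equality holds. If $f^{(d)}>0$ on $(-1,1)$ and equality holds at $x$, then $\rho_x=\tau$ and $x$ is extremal.
\end{theorem}

\begin{proof}
The measures $\rho_x$ and $\tau$ agree on $\PP_{d-1}$. Since $|\Lambda|\le d$, Lagrange interpolation shows that $\rho_x=\tau$ whenever $\rho_x$ is concentrated on $\Lambda$.

The function $f$ is finite on $\Lambda$. This needs checking only for $a=0$, $b=1$. Then $d$ is odd, and on $(-1,0)$ the function $f$ lies below its Taylor polynomial of degree $d-1$ at $0$.

Let $h\in\PP_{d-1}$ interpolate $f$ at the zeros of $\Omega$, counted with multiplicity. Apply \eqref{newton}, with $N_d=(-1)^a\Omega$, on compact intervals that contain $\Lambda$ and on which $f$ is finite. It gives $(-1)^a(f-h)\ge0$, strictly outside $\Lambda$ if $f^{(d)}>0$. The same is trivially true at an endpoint where $f=\infty$. Since $\int h\,d\rho_x=\int h\,d\tau=\int f\,d\tau$, the left side of \eqref{potineq} equals $\int(-1)^a(f-h)\,d\rho_x\ge0$. If $f^{(d)}>0$, equality forces $\rho_x$ to be concentrated on $\Lambda$. Then $\rho_x=\tau$, and in particular $x$ is extremal.

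Conversely, let $x$ be extremal. Choose real $s_1,\ldots,s_m$ so that $\Omega_x(t):=\omega(t)\prod_{j=1}^m(t-s_j)^2$ vanishes on the support of $\rho_x$. Both $\Omega$ and $\Omega_x$ are non-negative on $[-1,1]$, and $\Omega-\Omega_x\in\PP_{d-1}$. Hence
$$
0\le\int\Omega\,d\rho_x=\int(\Omega-\Omega_x)\,d\rho_x=\int(\Omega-\Omega_x)\,d\tau=-\int\Omega_x\,d\tau\le0 .
$$
So $\rho_x$ is concentrated on $\Lambda$, and $\rho_x=\tau$.
\end{proof}

\end{document}
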